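\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbS}{\mathbb S^{n-1}}
\newcommand{\uinc}{u^{\mathrm{inc}}}

\title{The Exact Rate of Convergence of the Multipole Expansion Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multipole expansion method (MEM) computes the scattering of a wave by disjoint circular cylinders or spheres by truncating a series of outgoing waves on each obstacle. The known exponential error bounds become very pessimistic when obstacles are close, and the known refinements omit repeated reflections. We determine the exact rate. We prove that the $N$th root of the error at truncation number $N$ converges, and we give its limit in closed form. Although reflections of all orders among all obstacles are included, the limit depends only on the limit points of pairs of obstacles and on the position of the point source, if there is one. The result holds in every dimension $n\ge2$, for every wavenumber and configuration, and for Dirichlet, Neumann, and impedance conditions.
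\end{abstract}

\noindent\textbf{Key words.} Multiple scattering, multipole expansion, truncation error, reflection principle, analytic continuation

\noindent\textbf{AMS subject classifications.} 35B60, 35J05, 65N12, 65N15, 78M16

\section{Introduction}

When a time-harmonic wave meets several circular cylinders or spheres, the field radiated by each obstacle is a series of outgoing multipoles about its center. The multipole expansion method (MEM) keeps the multipoles of degree at most $N$ and determines their coefficients from the boundary conditions. It goes back to Z\'avi\v{s}ka and Row; see \cite{Martin} for its history and applications. This paper concerns the rate at which its error $\cE(N)$ tends to zero.

Let $\Omega_1,\dots,\Omega_M$, with $M\ge2$, be open balls in $\mathbb R^n$ with disjoint closures, centers $O_p$, and radii $a_p$. Put $d_{pq}=|O_p-O_q|$. The incident field is either a plane wave or a point source at an exterior point $x_0$, and in the second case we put $d_{px_0}=|O_p-x_0|$.

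For sound-soft cylinders, Fitzpatrick, De Sena, and van Waterschoot \cite[Thm.~1.1]{FSW} proved that
\begin{equation}\label{eq:old}
\limsup_{N\to\infty}\cE(N)^{1/N}\le\max_{p\ne q}\frac{a_p}{d_{pq}-a_q}
\end{equation}
for a plane wave. For a point source, the numbers $a_p/d_{px_0}$ also enter the maximum. They observed that this bound is pessimistic for closely spaced cylinders. They found a smaller factor, equal to $\max a_p/d_{pq}$ for a plane wave, for the contribution of first-order scattering alone, and left the effect of higher-order scattering open. Zhang and Lai \cite{ZL} recently obtained the corresponding full and first-order estimates for sound-soft spheres in $\mathbb R^3$. To our knowledge, \eqref{eq:old} is the best bound available for the full error, and no matching lower bound is known.

For $p\neq q$, define
\begin{equation}\label{eq:rho}
\rho_{pq}:=c_{pq}-\sqrt{c_{pq}^2-1},\qquad c_{pq}:=\frac{d_{pq}^2+a_p^2-a_q^2}{2a_pd_{pq}}>1 .
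\end{equation}
There is a unique pair of points that are mutually inverse in both $\partial\Omega_p$ and $\partial\Omega_q$. These are the \emph{limit points} of the two balls, and they lie at distances $a_p\rho_{pq}$ and $a_p/\rho_{pq}$ from $O_p$. Set
\[
\gamma_p:=\begin{cases}
\max\big\{a_p/d_{px_0},\ \max_{q\ne p}\rho_{pq}\big\},&\text{for a point source},\\[2pt]
\max_{q\ne p}\rho_{pq},&\text{for a plane wave}.
\end{cases}
\]
The error $\cE(N)$ is defined in Section~\ref{sec:disc}. In the settings of \cite{FSW,ZL} it agrees, up to constant factors, with the error studied there.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $k>0$, and let each obstacle carry a Dirichlet, Neumann, or impedance condition. Then
\[
\lim_{N\to\infty}\cE(N)^{1/N}=\max_{1\le p\le M}\gamma_p .
\]
\end{theorem}

There is no separation, genericity, or nonresonance hypothesis. We shall see that
\begin{equation}\label{eq:compare}
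\frac{a_p}{d_{pq}}<\rho_{pq}<\frac{a_p}{d_{pq}-a_q}.
\end{equation}
Thus, for a plane wave, the bound \eqref{eq:old} is never attained, and the first-order factor is never a valid bound for the full error. For two unit balls separated by a gap $\epsilon$, the exact factor is $1-\sqrt\epsilon+O(\epsilon)$, whereas \eqref{eq:old} gives $1/(1+\epsilon)$. Each additional digit therefore costs of order $\epsilon^{-1/2}$ degrees asymptotically, and not $\epsilon^{-1}$. At $\epsilon=0.01$, the three numbers in \eqref{eq:compare} are $0.498$, $0.905$, and $0.990$.

One may also use a separate truncation number $N_p$ on each obstacle. The next theorem, which contains Theorem~\ref{thm:main}, shows how these should be balanced.

\begin{theorem}\label{thm:local}
Under the same hypotheses, there are constants $C,N_0$ and sequences $T_p(N)$ with $\lim_{N\to\infty}T_p(N)^{1/N}=\gamma_p$ such that, whenever $\min_pN_p\ge N_0$,
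\[
\max_pT_p(N_p)\le\cE(N_1,\dots,N_M)\le C\max_pT_p(N_p).
\]
\end{theorem}

Limit points are familiar from the method of images for the Laplace and Stokes equations, where they guide the design of numerical schemes \cite{CG,CTD,BBT}. It is also well known that the singularities of a continued wave field govern series methods \cite{KSS,BB}. We use a reflection formula along the rays from the center of a sphere. This idea is due to Colton \cite{Colton} in the Dirichlet case, and our kernel is a transmutation kernel of the classical kind \cite{Marchenko}.

Two further ingredients are needed. The first is a geometric observation showing that no sequence of reflections, among any number of obstacles, brings a singularity closer to $O_p$ than the nearest pairwise limit point outside $\Omega_p$ or the source. The second is a proof that cancellation can never remove the singularity at that limit point. To obtain a limit, and not just an upper limit, we adapt the harmonic-measure argument behind Ostrowski's overconvergence theorem \cite[Ch.~VII]{Titchmarsh}.

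Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:setting} formulates the scattering problem, and Section~\ref{sec:disc} discretizes it. Section~\ref{sec:theory} contains the convergence analysis. Two auxiliary results are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

Write $\Gamma_p=\partial\Omega_p$, $\Omega^+=\mathbb R^n\setminus\bigcup_p\overline{\Omega_p}$, and $x=O_p+r_p\omega_p$ with $\omega_p\in\bbS$. We identify functions on $\Gamma_p$ with functions on $\bbS$. We write $\psi_\ell$ for the component of $\psi$ in the spherical harmonics of degree $\ell$, and $\|\cdot\|$ for the norm of $L^2(\bbS)$. For $\Psi=(\psi^1,\dots,\psi^M)$, put
\[
\|\Psi\|_{1/2}^2:=\sum_{p}\sum_{\ell\ge0}(1+\ell^2)^{1/2}\|\psi^p_\ell\|^2 .
\]
For fixed $m$, a spherical harmonic $Y$ of degree $\ell$ satisfies
\begin{equation}\label{eq:Y}
\|Y\|_{C^m}\le C(1+\ell)^C\|Y\|.
\end{equation}

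Let $\alpha=(n-2)/2$ and
\[
j_\ell(z):=z^{-\alpha}J_{\ell+\alpha}(kz),\qquad h_\ell(z):=z^{-\alpha}H^{(1)}_{\ell+\alpha}(kz).
\]
The function $j_\ell$ is entire and has a zero of exact order $\ell$ at the origin. For fixed $a>0$, the series expansions of the Bessel functions \cite[Ch.~10]{DLMF} give, as $\ell\to\infty$,
\begin{equation}\label{eq:asy}
\begin{gathered}
\frac{j_\ell(z)}{j_\ell(a)}\sim\Big(\frac za\Big)^{\ell},\qquad
\frac{h_\ell(z)}{h_\ell(a)}\sim\Big(\frac az\Big)^{\ell+2\alpha},\\
j_\ell(a)h_\ell(a)\sim\frac{-i}{\pi\ell a^{2\alpha}},\qquad
\frac{j_\ell'(a)}{j_\ell(a)}\sim-\frac{h_\ell'(a)}{h_\ell(a)}\sim\frac\ell a .
\end{gathered}
\end{equation}
The first two relations hold locally uniformly on the Riemann surface of $\log z$.

A \emph{solution} will mean a solution of $(\Delta+k^2)u=0$. Solutions are real analytic. A solution near $O_p$ has an expansion $\sum_\ell j_\ell(r_p)Y_\ell(\omega_p)$. By \eqref{eq:Y} and \eqref{eq:asy}, it continues to the ball $\{r_p<R\}$ if and only if
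\begin{equation}\label{eq:CH}
\limsup_{\ell\to\infty}\|j_\ell(a_p)Y_\ell\|^{1/\ell}\le a_p/R .
\end{equation}

Finally, fix $p\ne q$ and write $d=d_{pq}$. The numbers $z_-:=a_p\rho_{pq}$ and $z_+:=a_p/\rho_{pq}$ are the roots of
\begin{equation}\label{eq:quad}
dz^2-(d^2+a_p^2-a_q^2)z+da_p^2 .
\end{equation}
This polynomial is positive at $0$ and $d$, and negative at $a_p$ and $d-a_q$. Hence
\begin{equation}\label{eq:lp}
0<z_-<a_p<d-a_q<z_+<d,\qquad z_-z_+=a_p^2,\qquad (d-z_-)(d-z_+)=a_q^2 ,
\end{equation}
which proves \eqref{eq:compare}. By symmetry, $d-z_+=a_q\rho_{qp}$. Also $d-z_+>a_q^2/d$, so
\begin{equation}\label{eq:tangent}
z_+^2<dz_+<d^2-a_q^2 .
\end{equation}

\section{Problem setting and multipole formulation}\label{sec:setting}

On $\Gamma_p$, let either $\cB_pu=u$ or $\cB_pu=\partial_{r_p}u+\eta_pu$, where $\eta_p$ is a constant with $\operatorname{Im}\eta_p\ge0$. The total field is $u=\uinc+u^{\mathrm s}$, where $u^{\mathrm s}$ is a solution in $\Omega^+$ satisfying the Sommerfeld radiation condition, and
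\[
\cB_pu=0\quad\text{on }\Gamma_p,\qquad p=1,\dots,M .
\]
The field $\uinc$ is a plane wave or the outgoing fundamental solution with pole $x_0\in\Omega^+$. For a plane wave, all references to $x_0$ are to be ignored. Uniqueness follows from Green's formula and Rellich's lemma \cite{CK}.

We seek $u^{\mathrm s}=\sum_pu_p$, where
\begin{equation}\label{eq:up}
u_p=U_p\psi^p:=\sum_{\ell\ge0}\frac{h_\ell(r_p)}{h_\ell(a_p)}\psi^p_\ell(\omega_p).
\end{equation}
For a radial function $g$, let $\cB_pg$ denote the number $g(a_p)$ or $g'(a_p)+\eta_pg(a_p)$, as appropriate. The operator $\Lambda_p:=\cB_pU_p$ is diagonal with eigenvalues $\cB_ph_\ell/h_\ell(a_p)$. These are nonzero, because the Wronskian relation gives $\operatorname{Im}(h_\ell'/h_\ell)>0$ on the positive axis. By \eqref{eq:asy}, they are bounded away from zero. The boundary conditions become
\begin{equation}\label{eq:sys}
(I+\bbA)\Psi=F,\qquad (\bbA\Psi)^p:=\Lambda_p^{-1}\cB_p\sum_{q\ne p}U_q\psi^q,\qquad F^p:=-\Lambda_p^{-1}\cB_p\uinc .
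\end{equation}

The operator $\bbA$ is smoothing, and hence compact in the norm $\|\cdot\|_{1/2}$. If $(I+\bbA)\Psi=0$, uniqueness gives $\sum_qU_q\psi^q=0$ in $\Omega^+$. Each $U_p\psi^p$ then extends to an entire radiating solution, so it vanishes. Thus $I+\bbA$ is invertible.

\section{Spatial discretization with the MEM}\label{sec:disc}

Let $P$ be the orthogonal projection that keeps the degrees $\ell\le N_p$ on $\Gamma_p$. The MEM approximation and its error are defined by
\begin{equation}\label{eq:mem}
(I+P\bbA)\tilde\Psi=PF,\qquad \cE(N_1,\dots,N_M):=\|\Psi-\tilde\Psi\|_{1/2}.
\end{equation}
Any solution $\tilde\Psi$ lies in the range of $P$, so this is a finite linear system. We write $\cE(N)$ when all $N_p=N$. Put
\[
T_p(N):=\Big(\sum_{\ell>N}(1+\ell^2)^{1/2}\|\psi_\ell^p\|^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:quasi}
If $\min_pN_p$ is large enough, then \eqref{eq:mem} is uniquely solvable and
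\[
\max_pT_p(N_p)\le\cE(N_1,\dots,N_M)\le C\max_pT_p(N_p).
\]
\end{lemma}

\begin{proof}
By compactness, $P\bbA\to\bbA$ in norm, so $(I+P\bbA)^{-1}$ exists and is uniformly bounded. The upper bound follows from $(I+P\bbA)(\Psi-\tilde\Psi)=(I-P)\Psi$. The lower bound follows from $(I-P)(\Psi-\tilde\Psi)=(I-P)\Psi$.
\end{proof}

\begin{remark}
In \cite{FSW,ZL} the obstacles are sound-soft, $k^2$ is not an interior Dirichlet eigenvalue, and the unknown is a single layer density $\phi$. In that case
\[
\psi^p_\ell=\tfrac{i\pi a_p}{2}J_{\ell+\alpha}(ka_p)H^{(1)}_{\ell+\alpha}(ka_p)\,\phi^p_\ell .
\]
The multipliers are nonzero and asymptotic to $a_p/(2\ell)$. The truncated systems therefore differ from \eqref{eq:mem} only by a diagonal scaling, and the $H^{-1/2}$ error in $\phi$ is bounded above and below by constant multiples of $\cE(N)$.
\end{remark}

\section{MEM convergence theory}\label{sec:theory}

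The field that excites $\Omega_p$ is
\[
v_p:=\uinc+\sum_{q\ne p}u_q=\sum_{\ell\ge0}j_\ell(r_p)Y^p_\ell(\omega_p).
\]
Let $R_p\in(a_p,\infty]$ be the radius of the largest ball about $O_p$ to which this expansion continues as a solution. The boundary condition reads
\begin{equation}\label{eq:mie}
(\cB_pj_\ell)\,Y_\ell^p+\frac{\cB_ph_\ell}{h_\ell(a_p)}\,\psi^p_\ell=0 .
\end{equation}
By \eqref{eq:asy} and \eqref{eq:CH}, it follows that
\begin{equation}\label{eq:radius}
\|\psi^p_\ell\|=(1+o(1))\|j_\ell(a_p)Y^p_\ell\|,\qquad \limsup_{\ell\to\infty}\|\psi_\ell^p\|^{1/\ell}=a_p/R_p .
\end{equation}
So the series \eqref{eq:up} converges for $r_p>a_p^2/R_p$, and $u=u_p+v_p$ continues to the shell
\[
\Sigma_p:=\{a_p^2/R_p<r_p<R_p\}.
\]
The set $\Sigma_p\cap\Omega^+$ is connected, because a path in a ball can be diverted around each of finitely many disjoint closed balls. Hence the continuation agrees with $u$ on all of $\Sigma_p\cap\Omega^+\setminus\{x_0\}$. In particular, $R_p\le d_{px_0}$.

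Put $R_p^*:=\min_{q\ne p}a_p/\rho_{pq}$. The main theorems follow from two propositions.

\begin{proposition}\label{prop:upper}
If $R_p<R_p^*$, then $v_p-\uinc$ continues as a solution to a ball about $O_p$ of radius larger than $R_p$.
\end{proposition}

\begin{proposition}\label{prop:lower}
If $q\ne p$ and $R_p\ge a_p/\rho_{pq}$, then $\liminf_{N\to\infty}T_p(N)^{1/N}\ge\rho_{pq}$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:local}]
By Lemma~\ref{lem:quasi}, it suffices to show that $T_p(N)^{1/N}\to\gamma_p$ for each $p$.

Suppose that $R_p\ge R_p^*$. Since $d_{px_0}\ge R_p$, we have $\gamma_p=a_p/R_p^*$. Then \eqref{eq:radius} gives $\limsup T_p(N)^{1/N}\le\gamma_p$, and Proposition~\ref{prop:lower} gives the matching lower limit.

Suppose that $R_p<R_p^*$. By Proposition~\ref{prop:upper} and the definition of $R_p$, the incident field must be a point source with $d_{px_0}=R_p$. Thus $\gamma_p=a_p/d_{px_0}$. By the addition theorem, the degree-$\ell$ component of $\uinc$ on $\Gamma_p$ is $\frac{i\pi}{2}j_\ell(a_p)h_\ell(d_{px_0})Z_\ell$. Here $Z_\ell$ is the reproducing kernel of degree $\ell$ with pole in the direction of $x_0-O_p$, and $\|Z_\ell\|^{1/\ell}\to1$. By \eqref{eq:asy}, the $\ell$th root of the norm of this component tends to $\gamma_p$. The components of $v_p-\uinc$ decay at a strictly faster exponential rate, by Proposition~\ref{prop:upper} and \eqref{eq:CH}. So \eqref{eq:radius} gives $\|\psi^p_\ell\|^{1/\ell}\to\gamma_p$, and hence $T_p(N)^{1/N}\to\gamma_p$.
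\end{proof}

\subsection{Bounding the approximation error from above}

Consider one of the spheres and drop its index. With $w(t,\omega):=e^{\alpha t}u(O+ae^t\omega)$, the Helmholtz equation becomes
\begin{equation}\label{eq:w}
w_{tt}+Q(t)w=Lw,\qquad Q(t):=k^2a^2e^{2t},\qquad L:=\alpha^2-\Delta_{\bbS}.
\end{equation}
The boundary condition at $t=0$ is either $w=0$, in which case we set $\varepsilon=-1$, or $w_t=\kappa w$ with $\kappa=\alpha-a\eta$, in which case we set $\varepsilon=1$. Lemma~\ref{lem:kernel} provides an entire function $K(t,s)$ with
\begin{equation}\label{eq:K}
\begin{gathered}
K_{tt}-K_{ss}=(Q(s)-Q(-t))K,\qquad 2\frac{d}{dt}K(t,t)=\varepsilon(Q(t)-Q(-t)),\\
K(t,0)=0\ \text{ if }\varepsilon=-1,\qquad K_s(t,0)=\kappa K(t,0),\quad K(0,0)=-2\kappa\ \text{ if }\varepsilon=1 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:reflect}
Let $D$ be a relatively open subset of $[0,\infty)\times\bbS$ that contains $[0,t]\times\{\omega\}$ whenever it contains $(t,\omega)$. Let $w$ solve \eqref{eq:w} in $D$, be real analytic up to $t=0$, and satisfy the boundary condition there. Then
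\begin{equation}\label{eq:reflect}
w(-t,\omega)=\varepsilon w(t,\omega)+\int_0^tK(t,s)w(s,\omega)\,ds,\qquad (t,\omega)\in D,
\end{equation}
defines an analytic continuation of $w$, as a solution of \eqref{eq:w}, to the mirror image of $D$.
\end{lemma}

\begin{proof}
Call the right-hand side $\tilde w(t,\omega)$. Move $L$ under the integral, use \eqref{eq:w}, and integrate by parts twice. This gives
\begin{align*}
\tilde w_{tt}+Q(-t)\tilde w-L\tilde w
={}&\Big[\varepsilon(Q(-t)-Q(t))+2\frac d{dt}K(t,t)\Big]w(t)+K(t,0)w_t(0)-K_s(t,0)w(0)\\
&+\int_0^t\big[K_{tt}-K_{ss}+(Q(-t)-Q(s))K\big]w(s)\,ds ,
\end{align*}
which vanishes by \eqref{eq:K} and the boundary condition. Moreover $\tilde w(0)=w(0)$ and $\tilde w_t(0)=\varepsilon w_t(0)+K(0,0)w(0)=-w_t(0)$. Thus $\tilde w(-t,\omega)$ and $w(t,\omega)$ are analytic solutions of \eqref{eq:w} with the same Cauchy data, so they agree near $t=0$.
\end{proof}

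Let $\sigma_q$ denote inversion in $\Gamma_q$. The next lemma is the reason why only pairs of obstacles matter.

\begin{lemma}\label{lem:geom}
Let $q\ne p$ and $a_p<R<a_p/\rho_{pq}$. Suppose that $x=O_q+r\omega\in\Omega_q$ satisfies $|x-O_p|\le R$. Then $r>0$, and
\begin{enumerate}
\item[(a)] $|O_q+r'\omega-O_p|<|x-O_p|$ for $r<r'\le a_q^2/r$;
\item[(b)] $a_p^2/R<|\sigma_qx-O_p|<R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:lp}, so that $z_-<R<z_+$. First, $r\ge d-R>0$. Put $b=\omega\cdot(O_p-O_q)$. By \eqref{eq:tangent},
\[
2rb=r^2+d^2-|x-O_p|^2>r^2+a_q^2,
\]
so $2b>r+r'$. Hence
\[
|O_q+r'\omega-O_p|^2-|x-O_p|^2=(r'-r)(r'+r-2b)<0 .
\]
This proves (a) and the upper bound in (b). For the lower bound, note that $|\sigma_qx-O_p|\ge d-a_q^2/(d-R)$. By \eqref{eq:quad},
\[
R\Big(d-\frac{a_q^2}{d-R}\Big)-a_p^2=\frac{d(R-z_-)(z_+-R)}{d-R}>0 .\qedhere
\]
\end{proof}

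\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $q\ne p$. The set
\[
W:=(\Omega^+\setminus\{x_0\})\cup\Gamma_q\cup(\Sigma_p\setminus\Omega_q)
\]
is relatively open in $\mathbb R^n\setminus\Omega_q$. On $W$, the field $u$ is a single-valued solution, analytic up to $\Gamma_q$. By Lemma~\ref{lem:geom}(b) with $R=R_p$, the inversion $\sigma_q$ maps the compact set $\overline{\Omega_q}\cap\{r_p\le R_p\}$ into $\Gamma_q\cup(\Sigma_p\setminus\Omega_q)\subset W$. By compactness, there is $R'\in(R_p,R_p^*)$ such that $\sigma_q$ maps $C_q:=\overline{\Omega_q}\cap\{r_p<R'\}$ into $W$. We choose the same $R'$ for all $q$.

By Lemma~\ref{lem:geom}(a) with $R=R'$, the set $D=\{(t,\omega):O_q+a_qe^{-t}\omega\in C_q\}$ satisfies the hypothesis of Lemma~\ref{lem:reflect}. So $u$ continues from $\Omega^+$ across $\Gamma_q$ to $C_q$. Since $u_p$ and $\uinc$ are regular near $\overline{\Omega_q}$, the function $v_p-\uinc=u-u_p-\uinc$ also continues to $C_q$. Outside the balls $\overline{\Omega_q}$, $q\ne p$, it is the solution $\sum_{q\ne p}u_q$. Together these give a continuation to $\{r_p<R'\}$.
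\end{proof}

\subsection{The field on the line of centers}\label{sec:axis}

From now on, fix $p\neq q$ with $R_p\ge z_+=a_p/\rho_{pq}$, and write $\rho=\rho_{pq}$. Use coordinates $(z,y)\in\mathbb R\times\mathbb R^{n-1}$ in which $O_p=(0,0)$ and $O_q=(d,0)$. The shell $\Sigma_p$ contains the segment $z_-<z<z_+$, $y=0$, and $u$ denotes the continuation to this shell. Other obstacles are allowed to meet the segment.

The field $u$ is not identically zero, since a point source is unbounded and a plane wave does not decay at infinity. So there is a multi-index $\beta$ of minimal length $m$ such that
\[
f(z):=\partial_y^\beta u(z,0)\not\equiv0\qquad\text{on }(z_-,z_+).
\]
Let $\omega_\pm(\theta)=(\pm\sqrt{1-|\theta|^2},\theta)$ for small $\theta\in\mathbb R^{n-1}$. By the minimality of $m$,
\begin{equation}\label{eq:theta}
\partial_\theta^\beta u(O_p+r\omega_+(\theta))\big|_{\theta=0}=r^mf(r),\qquad
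\partial_\theta^\beta u(O_q+r\omega_-(\theta))\big|_{\theta=0}=r^mf(d-r).
\end{equation}

We use the complex coordinate $\zeta:=(z_+-z)/(z-z_-)$, and regard functions of $z$ also as functions of $\zeta$. The segment becomes the positive $\zeta$-axis. Put
\[
A:=1/\rho_{pq}>1,\qquad B:=\rho_{qp}<1,\qquad\lambda:=B^2/A^2<1 .
\]
By \eqref{eq:lp}, the points $z=a_p,\ d-a_q,\ 0,\ d,\ \infty$ correspond to $\zeta=A,\ B,\ -A^2,\ -B^2,\ -1$. The disks $|z|\le a_p$ and $|z-d|\le a_q$ become $|\zeta|\ge A$ and $|\zeta|\le B$. The two inversions, restricted to the axis, extend holomorphically as
\[
s_p(\zeta)=A^2/\zeta,\qquad s_q(\zeta)=B^2/\zeta .
\]

Let $z_p(t)=a_pe^t$ and $z_q(t)=d-a_qe^t$ for $|\operatorname{Im}t|<\pi$. These parametrize the $\zeta$-sphere slit along $[-A^2,-1]$ and $[-1,-B^2]$, respectively. For $i\in\{p,q\}$, let $\varepsilon_i,K_i$ be the sign and kernel of $\Gamma_i$, and define
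\[
(\cR_ig)(z_i(t)):=\varepsilon_ie^{2(\alpha+m)t}g(z_i(t))+\int_0^tK_i(t,s)e^{(\alpha+m)(t+s)}g(z_i(s))\,ds .
\]
Applying $\partial_\theta^\beta$ to \eqref{eq:reflect} and using \eqref{eq:theta}, we obtain
\begin{equation}\label{eq:fe}
f\circ s_p=\cR_pf\ \text{ near }\zeta=A,\qquad f\circ s_q=\cR_qf\ \text{ near }\zeta=B .
\end{equation}

Call $A$ and $B$ the base points of $\cR_p$ and $\cR_q$. Since $K_i$ is entire, these operators have two properties. First, if $g$ is holomorphic in a simply connected domain that contains the base point and avoids the slit, then so is $\cR_ig$. Second, $|\cR_ig(\zeta)|$ is at most a constant times the maximum of $|g|$ on a path from the base point to $\zeta$. The constant is uniform over paths of bounded length in a compact set that avoids the slit.

Applying $\partial_\theta^\beta$ to the series for $v_p+u_p$ gives
\begin{equation}\label{eq:series}
f=\sum_{\ell\ge0}f_\ell,\qquad f_\ell(z)=z^{-m}\big(b_\ell j_\ell(z)+c_\ell h_\ell(z)\big),\qquad b_\ell\,\cB_pj_\ell+c_\ell\,\cB_ph_\ell=0 ,
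\end{equation}
where the last relation comes from \eqref{eq:mie}. By \eqref{eq:Y}, \eqref{eq:asy}, and \eqref{eq:radius}, for large $\ell$,
\begin{equation}\label{eq:fl}
|f_\ell(z)|\le C\ell^C\|\psi^p_\ell\|\exp\big(\ell\,\big|\log|z/a_p|\big|\big),\qquad\text{and}\qquad \limsup_{\ell\to\infty}\|\psi_\ell^p\|^{1/\ell}\le\rho .
\end{equation}
The first bound is locally uniform on $\mathbb C\setminus(-\infty,0]$. Hence $f$ is holomorphic in the slit annulus
\[
X:=\{z_-<|z|<z_+\}\setminus(-\infty,0].
\]
Each $f_\ell$ comes from a single-degree solution satisfying the boundary condition on $\Gamma_p$. By Lemma~\ref{lem:reflect}, it therefore satisfies $f_\ell\circ s_p=\cR_pf_\ell$ throughout $\mathbb C\setminus(-\infty,0]$.

\begin{lemma}\label{lem:sector}
There is $\vartheta\in(\pi/2,\pi)$ such that $f$ continues holomorphically to a neighborhood of the sector $\{0<|\zeta|<\infty,\ |\arg\zeta|\le\vartheta\}$. Both identities \eqref{eq:fe} hold in this sector. If
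\[
H:=\{0<|\zeta|\le A,\ |\arg\zeta|\le\vartheta\},
\]
then the continuation is given by \eqref{eq:series} on $H\cap X$.
\end{lemma}

\begin{proof}
The closed right half of the $\zeta$-plane, without $0$ and $\infty$, is the closed $z$-disk with diameter $[z_-,z_+]$, without the points $z_\pm$. This set lies in $X$. By compactness, $f$ is holomorphic on a set $\{r_1<|\zeta|<r_2,\ |\arg\zeta|<\vartheta'\}$ with $r_1<B<A<r_2$ and $\pi/2<\vartheta'<\pi$.

The formula $f=(\cR_qf)\circ s_q$ continues $f$ down to $|\zeta|>B^2/r_2$ within the same angle. The formula $f=(\cR_pf)\circ s_p$ then continues it up to $|\zeta|<r_2/\lambda$. Iteration exhausts the sector, and \eqref{eq:fe} persists by the identity theorem. Take $\pi/2<\vartheta<\vartheta'$.

Finally, $H\setminus X$ is the part of $H$ where $|z|\ge z_+$. That condition defines a closed disk in $|\zeta|<A$ with $0$ on its boundary. So $H\cap X$ is a union of radial segments reaching the arc $|\zeta|=A$. It is therefore connected, and the last assertion follows.
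\end{proof}

We now show that the limit point is always a singularity.

\begin{lemma}\label{lem:rigid}
The function $f$ does not continue holomorphically from the positive axis to a neighborhood of $\zeta=0$.
\end{lemma}

\begin{proof}
Suppose that it does. The union of the right half-plane with a disk about $0$, or with a disk about $\infty$, is simply connected. So \eqref{eq:fe} gives two rules:
\begin{itemize}
\item if $f$ continues to $|\zeta|<r$ with $r\le B^2$, then $\cR_q$ continues it to $|\zeta|>B^2/r$, including $\infty$;
\item if $f$ continues to $|\zeta|>r$, including $\infty$, with $r\ge A^2$, then $\cR_p$ continues it to $|\zeta|<A^2/r$.
\end{itemize}
Applied in turn, these replace the radius $r\le B^2$ of a disk about $0$ by $\min\{1,r/\lambda\}$. After finitely many steps, $f$ continues to $|\zeta|<1$ and to $|\zeta|>1$. In particular, it is holomorphic near each of the closed disks $|z|\le a_p$ and $|z-d|\le a_q$.

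The series $\sum b_\ell j_\ell$ is holomorphic in $|z|<z_+$. By \eqref{eq:series}, $\sum c_\ell h_\ell$ therefore continues holomorphically to a neighborhood of $|z|\le a_p$. Lemma~\ref{lem:bessel}(a) gives $c_\ell=0$ for all $\ell$. Thus $b_\ell\,\cB_pj_\ell=0$ for all $\ell$. By \eqref{eq:asy}, $\cB_pj_\ell\ne0$ for large $\ell$, so $z^mf(z)$ is a finite linear combination of the $j_\ell(z)$.

The expansion of $u$ about $O_q$ converges in a shell around $\Gamma_q$, since $R_q>a_q$. By the second formula in \eqref{eq:theta}, the same argument shows that $z^mf(d-z)$ is also a finite linear combination of the $j_\ell(z)$. Lemma~\ref{lem:bessel}(b) now gives $f\equiv0$, a contradiction.
\end{proof}

\subsection{Bounding the approximation error from below}

It remains to show that faster convergence, even along a subsequence, would remove this singularity. We write $g_N\lesssim e^{Nb}$ on a set if, for every $\epsilon>0$, the bound $|g_N|\le e^{N(b+\epsilon)}$ holds throughout that set for all large $N$. Here $b$ may depend on the point.

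\begin{proof}[Proof of Proposition \ref{prop:lower}]
Suppose that the conclusion fails. Then there is $\delta>0$ such that $T_p(N)\le(\rho e^{-\delta})^N$ for infinitely many $N$. We consider only these $N$. Put
\[
S_N:=\sum_{\ell\le N}f_\ell,\qquad \varphi(z):=\big|\log|z/a_p|\big|+\log\rho .
\]
The function $\varphi$ is negative in $X$. It is $O(|\zeta|)$ as $\zeta\to0$ and $O(1/|\zeta|)$ as $\zeta\to\infty$. On $H$, it equals the harmonic function $\log|z/z_+|$. By \eqref{eq:fl},
\begin{equation}\label{eq:growth}
S_N\lesssim e^{N\max\{\varphi,0\}}\quad\text{on compact subsets of }\mathbb C\setminus(-\infty,0].
\end{equation}

\emph{Step 1: approximation near the limit point.} On compact subsets of $H$ we have
\[
f-S_N\lesssim e^{N\varphi}.
\]
Where $\varphi$ is negative and bounded away from zero, this follows by summing the tail of \eqref{eq:series}. Elsewhere it follows from \eqref{eq:growth} and the local boundedness of $f$.

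On the outer arc of $H$, where $|z|=a_p$ and $\varphi=\log\rho$, we have the stronger bound
\[
f-S_N\lesssim e^{N(\varphi-\delta)}.
\]
To see this, fix a large constant $\Lambda$. In \eqref{eq:fl}, use $\|\psi^p_\ell\|\le T_p(N)$ for $N<\ell\le\Lambda N$, and $\|\psi_\ell^p\|\le C\rho^{\ell/2}$ for $\ell>\Lambda N$.

Let $\mu=\pi/(2\vartheta)<1$ and $\chi=\operatorname{Re}(\zeta/A)^\mu$. The harmonic function $\chi$ vanishes on the straight sides of $H$ and is at most $1$. Apply the maximum principle to the subharmonic function
\[
N^{-1}\log|f-S_N|-\varphi+\delta\chi
\]
on $H\cap\{|\zeta|\ge r_0\}$. Its boundary values are at most $\delta(r_0/A)^\mu+o(1)$. Since $r_0>0$ is arbitrary, $f-S_N\lesssim e^{N(\varphi-\delta\chi)}$ on compact subsets of $H$.

For $|\arg\zeta|\le\pi/4$ we have $\varphi\le0$ and $\chi\ge\frac12(|\zeta|/A)^\mu$. Thus, with $c=\delta/(2A^\mu)$ and any $0<r<\lambda$,
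\begin{equation}\label{eq:small}
f-S_N\lesssim e^{-cNr^\mu}\qquad\text{on }V_r:=\{r\le|\zeta|\le A^2/r,\ |\arg\zeta|\le\pi/4\}.
\end{equation}
We have just proved this for $|\zeta|\le A$. The rest follows from $(f-S_N)\circ s_p=\cR_p(f-S_N)$.

\emph{Step 2: the partial sums almost satisfy the second reflection identity.} The residual
\[
E_N:=S_N\circ s_q-\cR_qS_N
\]
is holomorphic in the union of the right half-plane and the disk $|\zeta|<\lambda$. Let $r$ be small, and consider the circle $|\zeta|=r$.

In $\cR_q$, integrate along the positive axis from $B$ to $r$ and then along the circle. On this path, and at $s_q(\zeta)$, we have $\varphi\le C_1r$ with $C_1$ independent of $r$. So \eqref{eq:growth} gives $E_N\lesssim e^{C_1Nr}$ on the whole circle.

On the quarter $|\arg\zeta|\le\pi/4$ of the circle, \eqref{eq:fe} gives
\[
E_N=(S_N-f)\circ s_q-\cR_q(S_N-f).
\]
Both the path and $s_q(\zeta)$ lie in $V_r$. So \eqref{eq:small} gives $E_N\lesssim e^{-cNr^\mu}$ on this quarter.

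Seen from any point with $|\zeta|\le r/2$, the quarter has harmonic measure at least $1/12$. Since $\log|E_N|$ is subharmonic,
\[
E_N\lesssim\exp\big(N(C_1r-cr^\mu/12)\big)\qquad\text{on }|\zeta|\le r/2 .
\]
Because $\mu<1$, we can fix $r$ so small that the exponent is negative. With $\varrho=r/2$, it follows that $E_N\to0$ uniformly on $|\zeta|\le\varrho$.

\emph{Step 3: the partial sums are bounded near the limit point.} Put $M_N(\tau)=\max_{|\zeta|\le\tau}|S_N|$. On compact subsets of the positive axis, $S_N$ converges uniformly to $f$ and is therefore bounded. The identities
\[
S_N\circ s_p=\cR_pS_N,\qquad S_N\circ s_q=\cR_qS_N+E_N
\]
then give, respectively,
\[
M_N(\varrho)\le C\Big(1+\max_{|\zeta|\ge A^2/\varrho}|S_N|\Big),\qquad
\max_{|\zeta|\ge A^2/\varrho}|S_N|\le C\big(1+M_N(\lambda\varrho)\big).
\]
In each case we integrate along the positive axis up to the relevant disk, and then inside that disk. Hence
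\begin{equation}\label{eq:doubling}
M_N(\varrho)\le C\big(1+M_N(\lambda\varrho)\big),
\end{equation}
with $C$ independent of $N$.

Suppose that $M_N(\varrho)\to\infty$ along a subsequence. The functions $S_N/M_N(\varrho)$ are bounded by $1$ in $|\zeta|<\varrho$ and tend to zero on $(0,\varrho)$. By Vitali's theorem, they tend to zero uniformly on $|\zeta|\le\lambda\varrho$, which contradicts \eqref{eq:doubling}.

So the $S_N$ are uniformly bounded in $|\zeta|<\varrho$. By Vitali's theorem again, they converge there to a holomorphic function that equals $f$ on $(0,\varrho)$. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\section{Conclusion}

For impenetrable balls in any dimension, the MEM error is $\gamma^{N+o(N)}$, where $\gamma=\max_p\gamma_p$ is given by \eqref{eq:rho} and the position of the source. This settles the question, left open in \cite{FSW}, of how repeated reflections affect the rate. It also shows that the rate is the same for all wavenumbers and for Dirichlet, Neumann, and impedance conditions.

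The result concerns a fixed configuration and wavenumber. We have not determined the sub-exponential factor, or its dependence on $k$ and on the gaps. Penetrable obstacles and vector wave equations are not treated here.

\appendix

\section{The reflection kernel}

\begin{lemma}\label{lem:kernel}
Problem \eqref{eq:K} has a solution that is entire on $\mathbb C^2$.
\end{lemma}

\begin{proof}
Put $G(x,y)=K(x+y,x-y)$ and $\tilde Q(x,y)=Q(x-y)-Q(-x-y)$. The differential equation becomes $G_{xy}=\tilde QG$. The condition on $s=t$ becomes $G(x,0)=g(x)$, where
\[
g(x):=g_0+\frac\varepsilon2\int_0^x(Q(t)-Q(-t))\,dt,
\]
with $g_0=0$ if $\varepsilon=-1$ and $g_0=-2\kappa$ if $\varepsilon=1$. The condition on $s=0$ becomes $G=0$, respectively $G_x-G_y=2\kappa G$, on $x=y$.

Let $\mathcal I(x,y)=\int_0^x\int_0^y\tilde QG$. All of these conditions hold if
\[
G(x,y)=g(x)+\mathcal I(x,y)+
\begin{cases}
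-g(y)-\mathcal I(y,y),&\varepsilon=-1,\\[2pt]
g(y)-g_0+\displaystyle\int_0^y(\mathcal I_x-\mathcal I_y-2\kappa G)(\tau,\tau)\,d\tau,&\varepsilon=1 .
\end{cases}
\]
This equation has the form $G=G_0+\mathcal KG$, where $G_0$ is entire and $\mathcal K$ is a linear operator that preserves entire functions. Write $\tau_*=\max\{|x|,|y|\}$ and integrate along straight segments. On a polydisk $\tau_*\le T$, the bound $|G|\le\tau_*^j$ implies $|\mathcal KG|\le C_T\tau_*^{j+1}/(j+1)$. Therefore $|\mathcal K^jG_0|\le C(C_TT)^j/j!$ there. The series $\sum_j\mathcal K^jG_0$ converges locally uniformly on $\mathbb C^2$ to a solution.
\end{proof}

\section{Uniqueness results for Bessel series}

\begin{lemma}\label{lem:bessel}
\textup{(a)} Let $a>0$ and $\limsup_\ell|c_\ell h_\ell(a)|^{1/\ell}<1$. Suppose that $g=\sum c_\ell h_\ell$ agrees near $z=a$ with a function holomorphic in a neighborhood of $|z|\le a$. Then all $c_\ell$ vanish.

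\textup{(b)} Let $d>0$, let $m\ge0$ be an integer, and let $f$ be holomorphic in a domain containing $[0,d]$. Suppose that both $z^mf(z)$ and $z^mf(d-z)$ are finite linear combinations of the $j_\ell(z)$. Then $f\equiv0$.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:asy}, the series converges locally uniformly on the part of the Riemann surface of $\log z$ over a neighborhood of $|z|=a$. By hypothesis, its sum is single valued.

If $n$ is even, the orders are integers and $h_\ell(ze^{2\pi i})=h_\ell(z)-4j_\ell(z)$ \cite[\S10.11]{DLMF}. Hence the entire function $\sum c_\ell j_\ell$ vanishes identically. Since $j_\ell$ has a zero of exact order $\ell$ at the origin, there can be no first nonzero $c_\ell$.

If $n$ is odd, each $h_\ell$ is single valued. With $\nu=\ell+\alpha$ and $\nu'=\ell'+\alpha$,
\[
\oint_{|z|=a}h_\ell\,j_{\ell'}\,z^{n-3}\,dz=\oint_{|z|=a}H^{(1)}_\nu(kz)J_{\nu'}(kz)\frac{dz}z=\frac2\nu\,\delta_{\ell\ell'} .
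\]
Indeed, for $\nu\ne\nu'$, Bessel's equation shows that the integrand is the derivative of a single-valued function, namely a constant times $z$ times the Wronskian. For $\nu=\nu'$, the residue at $0$ is $-i/(\pi\nu)$. On the other hand, $\oint g\,j_{\ell'}z^{n-3}dz=0$ by Cauchy's theorem. So $c_{\ell'}=0$.

(b) Since $f$ is regular at $0$ and $d$, only indices $\ell\ge m$ occur in the two combinations. Let $\sigma=\alpha+m\ge0$. Poisson's integral \cite[10.9.4]{DLMF}, integrated by parts $\ell-m$ times, gives
\[
z^{-m}j_\ell(z)=z^{-\sigma}J_{\sigma+\ell-m}(kz)=\int_{-1}^1e^{ikzs}P_\ell(s)(1-s^2)^{\sigma-1/2}\,ds
\]
for a polynomial $P_\ell$. Hence there are polynomials $P$ and $\hat P$ such that
\[
f(z)=\int_{-1}^1e^{ikzs}P(s)(1-s^2)^{\sigma-1/2}ds=\int_{-1}^1e^{ik(z-d)s}\hat P(s)(1-s^2)^{\sigma-1/2}ds .
\]
Both integrals are entire in $z$. By uniqueness of the Fourier transform, $P(s)=e^{-ikds}\hat P(s)$ on $(-1,1)$. Since $kd\ne0$, the exponential is not a rational function. Therefore $P=\hat P=0$.
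\end{proof}

\end{document}
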